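\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\rvC}{\mathsf{C}}
\newcommand{\hb}{h_{\mathrm{b}}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title{Gaussian MACs with Variable-Length Feedback:\\ A Short Proof without Renewal Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Truong and Tan bounded the message sizes that stop-feedback codes support on the two-user Gaussian multiple access channel (MAC) at a fixed error probability. Their proof rests on renewal-theoretic expansions of the means and variances of three stopping times. We give an elementary proof, with a smaller second-order constant. The decoder stops when one message pair has a large posterior probability, and its mean stopping time is bounded by a sum of fixed-length tail probabilities. The converse is a single change of measure. The same tools prove their companion theorem on variable-length feedback with termination (VLFT), with the $\log\log N$ loss replaced by a constant.
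\end{abstract}

\section{Introduction}

\subsection{Background and Related Works}

Polyanskiy, Poor and Verd\'u~\cite{PPV11} showed that a single stop signal from the receiver raises the $\eps$-capacity of a discrete memoryless channel from $C$ to $C/(1-\eps)$. Their decoder waits until an information density crosses a threshold. Trillingsgaard and Popovski~\cite{TP14} carried this decoder over to the MAC. There, three information densities must cross three thresholds, so the length of the code is governed by a maximum of three dependent stopping times. A maximum of stopping times also arises for the broadcast channel with a common message~\cite{TYDP}.

Truong and Tan~\cite{TT18} bounded the mean of this maximum for the Gaussian MAC, and so determined the $\eps$-capacity region with a backoff of order $\sqrt N$ at mean length $N$. They verify a nonlattice condition, apply Gut's expansion for the mean of a first passage time~\cite{Gut} and the expansion of Lai and Siegmund for its variance~\cite{LS}, and then estimate the maximum from these moments. Their converse adjoins a termination symbol to the alphabets and single-letterizes the mutual informations of the enlarged channel. Yavas, Kostina and Effros~\cite{YKE} later studied the discrete memoryless MAC with few decoding times; for the Gaussian MAC under an average power constraint, their summary of known results quotes~\cite{TT18}. We know of no other proof of that theorem.

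\subsection{Main Contributions}

We reprove the stop-feedback theorem~\cite[Thm.~1]{TT18} using Bayes' rule and the inequalities of Markov, Chebyshev and Jensen. There are three steps.
\begin{enumerate}
\item The decoder stops on posterior odds. The error probability of such a stop is small by definition, so the stopping times of wrong codewords need no analysis.
\item The mean length is $\sum_n\bbP(\tau>n)$, and each term is bounded at the fixed time $n$. A union bound replaces the maximum of stopping times, and no overshoot occurs.
\item The converse compares the true output with white Gaussian noise, up to the stopping time.
\end{enumerate}
We then deduce the VLFT theorem~\cite[Thm.~2]{TT18}. The proofs of both theorems are self-contained.

The ingredients have known sources. The odds rule is Forney's~\cite{Forney}. Posterior stopping rules are discussed for the MAC in~\cite{Musy} and evaluated numerically for the single-user Gaussian channel in~\cite{PPD}. Summing fixed-length bounds over time is the method of~\cite[Thm.~10]{PPV11} for VLFT codes, and the random stop at time zero is also from~\cite{PPV11}. Lemma~\ref{lem:odds} is a variant of the random-coding union bound~\cite{PPV10}, and Lemma~\ref{lem:law} is a known representation (see~\cite{HM}). The converse follows Wald's bound on the length of a sequential test~\cite{Wald} and the meta-converse~\cite{PPV10}; variable-length forms of the latter appear in~\cite{TYDP,YKE}. Our contribution is to combine these so that the renewal theory becomes unnecessary.

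\subsection{Paper Organization}

Section~\ref{sec:model} gives the model and the results. Sections~\ref{sec:ach} and~\ref{sec:conv} contain the achievability and converse proofs; the stop-feedback theorem needs only Sections~\ref{sec:ach1} and~\ref{sec:conv1}. Section~\ref{sec:end} concludes. The Appendix concerns the wording of the power constraint and is not used in the proofs.

\section{Gaussian MAC with Variable-Length Feedback}\label{sec:model}

\subsection{Notation, Channel Model and Definitions}

\subsubsection{Notation}
Logarithms are natural, $\rvC(x)=\frac12\log(1+x)$, and $\hb$ is the binary entropy function. We fix $P_1,P_2>0$ and $0<\eps<1$. The index $j\in\{1,2\}$ refers to a transmitter. The index $k\in\{1,2,3\}$ refers to a rate constraint, with
\begin{equation}
P_3=P_1+P_2,\qquad M_3=M_1M_2,\qquad W_3=W=(W_1,W_2).
\end{equation}
We also put
\begin{equation}
T=\frac{N}{1-\eps},\qquad C_k=\rvC(P_k),\qquad L_k=\frac{P_k}{(1+P_k)C_k^2},\qquad \Lambda=\sqrt{L_1}+\sqrt{L_2}+\sqrt{L_3}.
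\end{equation}
The $L_k$ are the constants of the same name in~\cite{TT18}. Implied constants never depend on $N$, $M_1$ or $M_2$.

\subsubsection{Channel Model}
The output at time $n$ is $Y_n=X_{1n}+X_{2n}+Z_n$, where the $Z_n$ are i.i.d.\ $\calN(0,1)$. We define inputs and outputs for all $n$, as if transmission never ended. Only the inputs up to the stopping time are actually sent.

\subsubsection{Basic Definitions}
The message $W_j$ is uniform on $\{1,\dots,M_j\}$. Transmitter $j$ shares a random variable $U_j$ with the receiver, and $U=(U_1,U_2)$. The variables $U_1,U_2,W_1,W_2$ and the noise are independent.

\begin{definition}\label{def:sf}
An $(M_1,M_2,N,P_1,P_2,\eps)$ stop-feedback code has inputs $X_{jn}=f_n^{(j)}(U_j,W_j)$, a stopping time $\tau$ of $\{\sigma(U,Y^n)\}_{n\ge0}$ and an estimate $\hat W=g_\tau(U,Y^\tau)$. It satisfies $\E\tau\le N$, $\bbP(\hat W\ne W)\le\eps$ and
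\begin{gather}
\E\sum_{n=1}^{\tau}X_{jn}^2\le P_j\,\E\tau,\qquad j=1,2,\label{eq:P1}\\
\E\sum_{n=1}^{\tau}(X_{1n}+X_{2n}-b_n)^2\le P_3\,\E\tau\quad\text{for some functions $b_n$ of $U$}.\label{eq:P2}
\end{gather}
\end{definition}

\begin{definition}
A VLFT code is defined in the same way, except that $X_{jn}=f_n^{(j)}(U_j,W_j,Y^{n-1})$, that $\tau$ is a stopping time of $\calG_n=\sigma(U,W,Y^n)$, and that \eqref{eq:P2} is not required.
\end{definition}

In~\cite{TT18} the power constraint is written as
\begin{equation}\label{eq:P0}
\sum_{n=1}^{\infty}\E X_{jn}^2\le P_j\,\E\tau,\qquad j=1,2,
\end{equation}
and the two halves of the stop-feedback theorem read it differently. Definition~\ref{def:sf} is chosen to cover both readings.

The achievability proof in~\cite{TT18} sets the inputs to zero after $\tau$, which turns \eqref{eq:P0} into \eqref{eq:P1}. The code we construct satisfies \eqref{eq:P1}, and \eqref{eq:P2} in addition.

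The converse in~\cite{TT18} applies \eqref{eq:P0} to the untruncated inputs $f_n^{(j)}(U_j,W_j)$, which are independent. Every such code satisfies Definition~\ref{def:sf}. Indeed, \eqref{eq:P1} is immediate. For \eqref{eq:P2}, take $b_n=\E[X_{1n}|U_1]+\E[X_{2n}|U_2]$. The variables $X_{jn}-\E[X_{jn}|U_j]$ are independent and centered, so $\E(X_{1n}+X_{2n}-b_n)^2\le\E X_{1n}^2+\E X_{2n}^2$. Now sum over all $n$.

\subsection{Main Results and Discussions}

\begin{theorem}\label{thm:sf}
For all sufficiently large $N$, an $(M_1,M_2,N,P_1,P_2,\eps)$ stop-feedback code exists whenever
\begin{equation}\label{eq:ach1}
\log M_k\le\Big(T-\frac{\Lambda}{2}\sqrt T\Big)C_k,\qquad k=1,2,3.
\end{equation}
Conversely, for every $N$, every such code satisfies
\begin{equation}\label{eq:conv1}
\log M_k\le\frac{NC_k+\hb(\eps)}{1-\eps},\qquad k=1,2,3.
\end{equation}
\end{theorem}

For $\rho\in[0,1]$, let
\[
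C_j^\rho=\rvC\big(P_j(1-\rho^2)\big),\quad j=1,2,\qquad C_3^\rho=\rvC\big(P_1+P_2+2\rho\sqrt{P_1P_2}\big).
\]

\begin{theorem}\label{thm:vlft}
For each $\rho\in[0,1]$ there is a constant $c$ such that, for all sufficiently large $N$, an $(M_1,M_2,N,P_1,P_2,\eps)$ VLFT code exists whenever
\begin{equation}\label{eq:ach2}
\log M_k\le(T-c)\,C_k^\rho,\qquad k=1,2,3.
\end{equation}
Conversely, for every $N$ and every such code there is a $\rho\in[0,1]$ with
\begin{equation}\label{eq:conv2}
\log M_k\le\frac{NC_k^\rho+(N+1)\hb\big(\frac1{N+1}\big)+\hb(\eps)}{1-\eps},\qquad k=1,2,3.
\end{equation}
\end{theorem}

Dividing by $N$ gives the $\eps$-capacity regions of~\cite{TT18}.

\begin{corollary}
The $\eps$-capacity region with stop-feedback consists of the nonnegative pairs $(R_1,R_2)$ with $(1-\eps)R_k\le C_k$ for all $k$, where $R_3=R_1+R_2$. With VLFT codes it is the union over $\rho\in[0,1]$ of the regions obtained by replacing $C_k$ with $C_k^\rho$.
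\end{corollary}

We compare these statements with the original ones.
\begin{enumerate}
\item In place of \eqref{eq:ach1}, the condition in~\cite{TT18} is $\log M_k\le(T-A\sqrt T)C_k-\log N+O(1)$, where $A$ is the minimum, over orderings $(a,b,d)$ of $(1,2,3)$, of
\[
\tfrac12\Big(\sqrt{2(L_a+L_b)}+\sqrt{4L_d}\Big)+\tfrac14\Big(\sqrt{2(L_a+L_d)}+\sqrt{2(L_b+L_d)}\Big).
\]
Since $\sqrt{2(x+y)}\ge\sqrt x+\sqrt y$, this expression is at least $\frac34(\sqrt{L_a}+\sqrt{L_b}+2\sqrt{L_d})$. Hence $\Lambda/2\le\frac23A$, and Theorem~\ref{thm:sf} implies the original achievability bound.

\item In place of \eqref{eq:ach2}, the condition in~\cite{TT18} is $\log M_k\le TC_k^\rho-\log\log N+O(1)$, which is more restrictive for large $N$.

\item The converses \eqref{eq:conv1} and \eqref{eq:conv2} are exactly those of~\cite{TT18}. They extend to $\eps=0$ by letting $\eps\downarrow0$.

\item The Appendix shows that silencing the transmitters after $\tau$ is necessary: if the untruncated inputs are charged as in \eqref{eq:P0}, the sum rate $C_3/(1-\eps)$ cannot be reached. Condition \eqref{eq:P2} is used only for the case $k=3$ of \eqref{eq:conv1}. Under \eqref{eq:P1} alone, neither the argument of~\cite{TT18} nor ours gives that inequality exactly, because the inputs may be correlated on the event $\{\tau\ge n\}$. The Appendix proves it in that setting up to a term $o(N)$.
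\end{enumerate}

\section{Achievability Proofs}\label{sec:ach}

\subsection{Achievability Proof for Theorem~\ref{thm:sf}}\label{sec:ach1}

We begin with a bound for one use of an arbitrary two-user channel with density $p(y|\theta_1,\theta_2)>0$. Let $\Theta_1,\Theta_2$ be independent inputs with output $Y$, and define
\begin{equation}
\imath_1=\log\frac{p(Y|\Theta_1,\Theta_2)}{p(Y|\Theta_2)},\qquad
\imath_2=\log\frac{p(Y|\Theta_1,\Theta_2)}{p(Y|\Theta_1)},\qquad
\imath_3=\log\frac{p(Y|\Theta_1,\Theta_2)}{p(Y)}.
\end{equation}
Let $U_j$ be a codebook of $M_j$ independent copies $\Theta_j(1),\dots,\Theta_j(M_j)$ of $\Theta_j$, and let transmitter $j$ send $\Theta_j(W_j)$. The \emph{odds against} a message pair $w$ are
\begin{equation}
\Omega(w)=\sum_{w'\ne w}\frac{p(Y|\Theta_1(w_1'),\Theta_2(w_2'))}{p(Y|\Theta_1(w_1),\Theta_2(w_2))}.
\end{equation}
By Bayes' rule, the posterior probability of $w$ given $(U,Y)$ is $1/(1+\Omega(w))$.

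\begin{lemma}[Odds against the True Pair]\label{lem:odds}
For every $\delta>0$,
\[
\bbP(\Omega(W)\ge\delta)\le\sum_{k=1}^3\E\min\{1,M_ke^{-\imath_k}/\delta\}.
\]
\end{lemma}

\begin{IEEEproof}
Condition on $W$, on the two transmitted codewords and on $Y$. The other codewords keep their original law. A term of $\Omega(W)$ therefore has conditional mean $e^{-\imath_1}$, $e^{-\imath_2}$ or $e^{-\imath_3}$, according as $w'$ differs from $W$ in the first coordinate only, the second only, or both. So $\Omega(W)$ has conditional mean at most $\sum_kM_ke^{-\imath_k}$. Apply Markov's inequality conditionally, and use $\min\{1,\sum_kx_k\}\le\sum_k\min\{1,x_k\}$.
\end{IEEEproof}

We apply this to $n$ uses of the Gaussian MAC with i.i.d.\ $\calN(0,P_j)$ inputs, and write $\Omega_n$ for the odds. With $X_{3i}=X_{1i}+X_{2i}$, the information density $\imath_k$ is
\begin{equation}\label{eq:S}
S_{k,n}=nC_k+\frac12\sum_{i=1}^n\bigg[\frac{(X_{ki}+Z_i)^2}{1+P_k}-Z_i^2\bigg].
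\end{equation}

\begin{lemma}[Law of the Information Density]\label{lem:law}
Let $G,G_1,G_2,\dots$ be i.i.d.\ $\calN(0,1)$ and $\chi_n=(G_1^2+\dots+G_n^2)^{1/2}$. For each $n$, the variable $n-S_{k,n}/C_k$ has the same law as $\sqrt{L_k}\,\chi_nG$.
\end{lemma}

\begin{IEEEproof}
The $i$-th bracket in \eqref{eq:S} is $(\xi+Z_i)(\xi-Z_i)$, where $\xi$ and $Z_i$ are standard normal with correlation $r=(1+P_k)^{-1/2}$. The two factors are independent Gaussians with variances $2(1\pm r)$, and $1-r^2=L_kC_k^2$. Hence $n-S_{k,n}/C_k$ has the law of $\sqrt{L_k}\sum_{i\le n}G_iG_i'$, with further independent standard normals $G_i'$. Given $G_1,\dots,G_n$, this sum is $\calN(0,\chi_n^2)$.
\end{IEEEproof}

\begin{lemma}[A Code with Small Error Probability]\label{lem:code}
Let $t$ be a sufficiently large integer, and suppose that $M_k\le t^{-3}e^{tC_k}$ for $k=1,2,3$. Then there is a stop-feedback code with mean length at most $t+0.49\Lambda\sqrt t$ and error probability at most $\eta=O(1/t)$.
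\end{lemma}

\begin{IEEEproof}
Let $m=\lceil3t/2\rceil$, and let the codebook $U_j$ have i.i.d.\ $\calN(0,P_j)$ letters. The decoder stops at the first time $\nu\le m$ at which some pair $w$ has $\Omega_\nu(w)<1/t$, and at $\nu=m$ if there is no such time. It outputs the most likely pair.

Apply Lemma~\ref{lem:odds} with $\delta=1/t$. By the hypothesis on $M_k$,
\[
\min\{1,tM_ke^{-S_{k,n}}\}\le t^{-2}+1\{S_{k,n}<tC_k\}.
\]
By Lemma~\ref{lem:law}, and because $\chi_n\le\chi_m$, we obtain for $t<n\le m$
\begin{equation}\label{eq:key}
\bbP\big(\Omega_n(W)\ge1/t\big)\le\frac3{t^2}+\sum_{k=1}^3\bbP\big(\sqrt{L_k}\,\chi_mG>n-t\big).
\end{equation}

\emph{Length.} If $\nu>n$, then $\Omega_n(W)\ge1/t$. We sum \eqref{eq:key} over $n$, using $\sum_{i\ge1}\bbP(\xi>i)\le\E\xi^+$, $\E\chi_m\le\sqrt m$ and $\E G^+=1/\sqrt{2\pi}$:
\begin{equation}
\E\nu=\sum_{n=0}^{m-1}\bbP(\nu>n)\le t+1+\frac{3m}{t^2}+\Lambda\sqrt{\frac{m}{2\pi}}.
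\end{equation}
For large $t$ this is at most $t+0.49\Lambda\sqrt t$, since $\sqrt{3/(4\pi)}<0.49$.

\emph{Error.} When the odds rule triggers the stop, the posterior probability of error is less than $1/t$. If it never does, then $\Omega_m(W)\ge1/t$. By \eqref{eq:key} with $n=m$ and Chebyshev's inequality, the error probability is at most
\begin{equation}
\eta:=\frac1t+\frac3{t^2}+\frac{m(L_1+L_2+L_3)}{(m-t)^2}=O(1/t).
\end{equation}

\emph{Power.} The event $\{\nu\ge n\}$ is determined by $Y^{n-1}$ and the first $n-1$ letters of the codewords, so it is independent of $(X_{1n},X_{2n})$. Thus $\E\sum_{n\le\nu}X_{kn}^2=P_k\sum_{n\ge1}\bbP(\nu\ge n)=P_k\,\E\nu$ for $k=1,2,3$. This gives \eqref{eq:P1}, and \eqref{eq:P2} with $b_n=0$.
\end{IEEEproof}

To finish, take $t=\lfloor T-0.495\Lambda\sqrt T\rfloor$. For large $N$, condition \eqref{eq:ach1} implies $\log M_k\le tC_k-3\log t$, so Lemma~\ref{lem:code} applies. Since $\eta T=O(1)$, for large $N$ we have $\eta\le\eps$ and
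\[
\E\nu\le T-0.005\Lambda\sqrt T\le(1-\eta)T.
\]
Add an independent coin to $U_1$. With probability $(1-\eps)/(1-\eta)$ the receiver runs the code of Lemma~\ref{lem:code}, and otherwise it stops at time zero. The probability of correct decoding is at least $1-\eps$, and $\E\tau\le(1-\eps)T=N$. The coin multiplies both sides of \eqref{eq:P1} and \eqref{eq:P2} by the same factor, so they still hold. This proves the achievability part of Theorem~\ref{thm:sf}.

\subsection{Achievability Proof for Theorem~\ref{thm:vlft}}\label{sec:ach2}

The function $C_1^\rho+C_2^\rho-C_3^\rho$ decreases strictly in $\rho$ and vanishes at some $\rho^*\in(0,1)$. For $\rho>\rho^*$, the conditions \eqref{eq:ach2} imply the same conditions at $\rho^*$. We may therefore assume that $\rho\le\rho^*$, that is, $C_1^\rho+C_2^\rho\ge C_3^\rho$.

The proof in~\cite{TT18} quotes Ozarow's extension~\cite{Ozarow} of the Schalkwijk--Kailath scheme~\cite{SK}. That linear scheme operates at $\rho^*$, and Ozarow reaches smaller $\rho$ by superposing a code without feedback. We keep the scheme linear for every $\rho$ by giving one transmitter a second coordinate.

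\begin{lemma}[A Linear Scheme]\label{lem:lin}
Let $\Theta_1$ be standard normal in $\mathbb R^2$ and let $\Theta_2$ be an independent standard normal in $\mathbb R$. There are inputs $X_{jn}$, linear in $(\Theta_j,Y^{n-1})$, such that $X_{jn}\sim\calN(0,P_j)$ for $n\ge2$ and, for all $n\ge0$,
\[
I(\Theta_1;Y^{n+1}|\Theta_2)\ge nC_1^\rho,\qquad
I(\Theta_2;Y^{n+1}|\Theta_1)\ge n(C_3^\rho-C_1^\rho),\qquad
I(\Theta_1,\Theta_2;Y^{n+1})\ge nC_3^\rho.
\]
\end{lemma}

\begin{IEEEproof}
All variables will be jointly Gaussian. At time $n$ let $D_j=\Theta_j-\E[\Theta_j|Y^{n-1}]$, and let $r_n<1$ be the largest correlation between $D_2$ and a linear functional of $D_1$. Then
\[
J_n:=I(\Theta_1;\Theta_2|Y^{n-1})=-\tfrac12\log(1-r_n^2).
\]
At time $1$, each transmitter sends $K$ times its first coordinate. This gives $r_2=K^2/(1+K^2)$, and we choose the constant $K$ so that $r_2\ge\rho$.

Suppose that $n\ge2$ and $r_n\ge\rho$. Transmitter 2 sends $D_2$, scaled to variance $P_2$. As a direction in the plane turns, the correlation of the corresponding functional of $D_1$ with $D_2$ takes every value in $[-r_n,r_n]$. Transmitter 1 sends a functional with correlation exactly $\rho$, scaled to variance $P_1$. The conditional variances of the inputs give
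\begin{gather*}
I(\Theta_1;Y_n|\Theta_2,Y^{n-1})=C_1^\rho,\qquad I(\Theta_1,\Theta_2;Y_n|Y^{n-1})=C_3^\rho,\\
I(\Theta_2;Y_n|\Theta_1,Y^{n-1})=\rvC\big(P_2(1-r_n^2)\big).
\end{gather*}
By the chain rule (the dependence balance identity of~\cite{HW}),
\[
J_{n+1}=J_n+\rvC\big(P_2(1-r_n^2)\big)+C_1^\rho-C_3^\rho .
\]
The first two terms add up to $\frac12\log\big(P_2+\frac1{1-r_n^2}\big)$, which increases with $r_n$. Hence
\[
J_{n+1}\ge-\tfrac12\log(1-\rho^2)+C_2^\rho+C_1^\rho-C_3^\rho\ge-\tfrac12\log(1-\rho^2).
\]
So $r_{n+1}\ge\rho$, and the construction continues.

Summing over time gives the first and third claims. For the second, note that $I(\Theta_2;Y_n|Y^{n-1})=C_3^\rho-C_1^\rho$ for $n\ge2$, and that $I(\Theta_2;Y^{n+1}|\Theta_1)\ge I(\Theta_2;Y^{n+1})$ by independence.
\end{IEEEproof}

Let $t$ be a positive integer with $\log M_k\le tC_k^\rho$ for all $k$. The pair $(\log M_1,\log M_2)/t$ lies in a pentagon, so for some $\lambda\in[0,1]$ it is dominated by
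\[
\lambda\,(C_1^\rho,\;C_3^\rho-C_1^\rho)+(1-\lambda)\,(C_3^\rho-C_2^\rho,\;C_2^\rho).
\]
Run the scheme of Lemma~\ref{lem:lin} for $\lfloor\lambda t\rfloor+1$ slots. Then run it indefinitely with fresh variables and the transmitters' roles exchanged. For each $n$, this defines a two-user channel from independent standard normal inputs $\Theta_1,\Theta_2\in\mathbb R^3$ to the output $Y^n$. We use on it the random codebooks of Lemma~\ref{lem:odds}.

The two runs are independent, so their mutual informations add. At time $t+2+i$, for $i\ge0$, the means $I_k=\E\imath_k$ therefore satisfy
\begin{equation}\label{eq:I}
I_k\ge\log M_k+\mu i-O(1),\qquad\mu:=\min\{C_2^\rho,\;C_3^\rho-C_2^\rho\}>0.
\end{equation}
By Bayes' rule, $\imath_k$ is the logarithm of the ratio of a Gaussian posterior density to a standard normal prior density, in dimension at most six. Hence $\imath_k\ge I_k-\xi_k/2$, where $\xi_k$, the quadratic form in the posterior density, is chi-squared with at most six degrees of freedom. In particular $\E e^{\xi_k/4}\le8$. Lemma~\ref{lem:odds} and the inequality $\min\{1,x\}\le\sqrt x$ now give
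\begin{equation}\label{eq:tail}
\bbP\big(\Omega_{t+2+i}(W)\ge1\big)\le8\sum_{k=1}^3e^{(\log M_k-I_k)/2}=O(e^{-\mu i/2}).
\end{equation}

Stop at the first time $\nu\ge t+2$ with $\Omega_\nu(W)<1$, and output the most likely pair. This pair is always correct. By \eqref{eq:tail}, $\E\nu=t+O(1)$. By the Cauchy--Schwarz inequality and $\E X_{jn}^4=3P_j^2$,
\[
\E\sum_{n=1}^{\nu}X_{jn}^2\le P_jt+2K^2+\sqrt3\,P_j\sum_{i\ge0}\bbP(\nu>t+2+i)^{1/2}=P_jt+O(1).
\]
Prefixing a large enough constant number of silent slots makes \eqref{eq:P1} hold, and the mean length remains at most $t+c_1$ for a constant $c_1$. Finally, take $t=\lfloor T-c_1\rfloor$ and stop at time zero with probability $\eps$. This proves the achievability part of Theorem~\ref{thm:vlft} with $c=c_1+1$.

\section{Converse Proofs}\label{sec:conv}

\subsection{Converse Proof for Theorem~\ref{thm:sf}}\label{sec:conv1}

Let $V_1=(U,W_2)$, $V_2=(U,W_1)$ and $V_3=U$, so that $V_k$ is independent of $W_k$.

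\begin{lemma}[Change of Measure]\label{lem:conv}
Fix a stop-feedback code, an index $k$ and a number $P\ge0$. Suppose that there are functions $b_n$ of $(V_k,Y^{n-1})$ such that $\tilde X_n=X_{1n}+X_{2n}-b_n$ satisfies $\E\sum_{n\le\tau}\tilde X_n^2\le P\,\E\tau$. Then
\[
(1-\eps)\log M_k\le N\rvC(P)+\hb(\eps).
\]
\end{lemma}

\begin{IEEEproof}
We may assume that $(1-\eps)M_k\ge1$, since otherwise $(1-\eps)\log M_k<-(1-\eps)\log(1-\eps)\le\hb(\eps)$.

Let $\bbQ$ be the law of $(U,W,Y^\infty)$ under which $(U,W)$ keeps its distribution and the variables $Y_n-b_n$ are i.i.d.\ $\calN(0,1+P)$, independent of $(U,W)$. On $\calG_n=\sigma(U,W,Y^n)$, the log-likelihood ratio of $\bbP$ to $\bbQ$ is
\[
\ell_n=\sum_{i=1}^n\bigg[\rvC(P)+\frac{(\tilde X_i+Z_i)^2}{2(1+P)}-\frac{Z_i^2}2\bigg].
\]
Under $\bbP$, the noise $Z_i$ is independent of $\calG_{i-1}$, which determines both $\tilde X_i$ and $\{\tau\ge i\}$. Taking expectations term by term, as we may because $\E\sum_{i\le\tau}(1+\tilde X_i^2+Z_i^2)<\infty$, gives
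\begin{equation}\label{eq:ell}
\E\ell_\tau=\rvC(P)\,\E\tau+\frac{\E\sum_{i\le\tau}(\tilde X_i^2-P)}{2(1+P)}\le N\rvC(P).
\end{equation}

Put $\psi=(1-\eps)M_k$ if $\hat W_k=W_k$, and $\psi=\eps$ otherwise. The first value is the larger and has probability at least $1-\eps$. Therefore
\begin{equation}\label{eq:psi}
\E\log\psi\ge(1-\eps)\log M_k-\hb(\eps).
\end{equation}
Under $\bbQ$, the message $W_k$ is uniform and independent of $(U,Y^\infty)$, so $\bbQ(\tau<\infty,\hat W_k=W_k)\le1/M_k$. Hence
\begin{equation}\label{eq:one}
\E\big[\psi e^{-\ell_\tau}\big]=\sum_{n\ge0}\E_{\bbQ}\big[\psi\,1\{\tau=n\}\big]\le(1-\eps)+\eps=1.
\end{equation}
By Jensen's inequality, $\E\log\psi\le\E\ell_\tau$. Combine this with \eqref{eq:ell} and \eqref{eq:psi}.
\end{IEEEproof}

Apply the lemma with $P=P_k$. For $k=1$ take $b_n=X_{2n}$, and for $k=2$ take $b_n=X_{1n}$; the hypothesis is then \eqref{eq:P1}. For $k=3$ the hypothesis is \eqref{eq:P2}. This gives \eqref{eq:conv1} and completes the proof of Theorem~\ref{thm:sf}.

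\subsection{Converse Proof for Theorem~\ref{thm:vlft}}

For a VLFT code, only \eqref{eq:one} changes in the proof of Lemma~\ref{lem:conv}, because $\tau$ may now depend on $W$. For each fixed $n$, the estimate $g_n(U,Y^n)$ is still independent of $W_k$ under $\bbQ$, so each term of the sum in \eqref{eq:one} is at most $1$. With the geometric distribution $q(n)=N^n/(N+1)^{n+1}$, $n\ge0$, we get $\E[q(\tau)\psi e^{-\ell_\tau}]\le1$. Thus the lemma holds for VLFT codes with the additional term
\[
\E\log\frac1{q(\tau)}\le\log(N+1)+N\log\frac{N+1}N=(N+1)\hb\Big(\frac1{N+1}\Big).
\]

Let $\langle X,X'\rangle=\E\sum_{n\le\tau}X_nX_n'$, with associated seminorm $\|\cdot\|$. Put $\rho=|\langle X_1,X_2\rangle|/(\|X_1\|\|X_2\|)$, or $\rho=0$ if the denominator vanishes. By \eqref{eq:P1},
\begin{gather*}
\|X_1+X_2\|^2\le\big(P_1+P_2+2\rho\sqrt{P_1P_2}\big)\E\tau,\\
\min_{a\in\mathbb R}\|X_1-aX_2\|^2=(1-\rho^2)\|X_1\|^2\le P_1(1-\rho^2)\,\E\tau.
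\end{gather*}
For $k=3$, apply the lemma with $b_n=0$. For $k=1$, take the minimizing $a$ and $b_n=(1+a)X_{2n}$, which is a function of $(V_1,Y^{n-1})$. The case $k=2$ is symmetric. This gives \eqref{eq:conv2} and completes the proof of Theorem~\ref{thm:vlft}.

\section{Conclusion and Future Work}\label{sec:end}

The stop-feedback bounds for the Gaussian MAC follow from one fixed-length tail estimate, \eqref{eq:key}, and one change of measure. We have not determined the best second-order terms. We also do not know whether the case $k=3$ of \eqref{eq:conv1} holds exactly under \eqref{eq:P1} alone.

\appendix[The Two Readings of the Power Constraint]

This appendix justifies the fourth remark of Section~\ref{sec:model}. It uses the strong converse for the Gaussian MAC~\cite{FT,Kosut} in the following form. Fix $Q_1,Q_2>0$ and $\gamma\in(0,1)$. Every length-$n$ code without feedback, with codeword energies at most $nQ_j$ and average success probability at least $\gamma$, has $\log M_1M_2\le n\rvC(Q_1+Q_2)+o(n)$, uniformly over such codes.

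\begin{proposition}
Consider a sequence of codes with $N\to\infty$ that satisfy Definition~\ref{def:sf}, except possibly \eqref{eq:P2}. Then $R:=\limsup N^{-1}\log M_3\le C_3/(1-\eps)$. If the untruncated inputs satisfy \eqref{eq:P0}, the inequality is strict.
\end{proposition}

\begin{IEEEproof}
Let $e_j=N^{-1}\sum_{n\le\tau}X_{jn}^2$; for the second claim, let the sum run over all $n$. Pass to a subsequence on which $N^{-1}\log M_3\to R$ and $(\tau/N,e_1,e_2,1\{\hat W=W\})$ converges in law to some $(\alpha,\beta_1,\beta_2,\zeta)$. Then $\E\alpha\le1$, $\E\beta_j\le P_j$ and $\bbP(\zeta=1)\ge1-\eps$. Let $\phi(a,s)=a\rvC(s/a)$, extended continuously by $\phi(0,s)=0$.

Fix positive rationals $a,s_1,s_2$ with $\phi(a,s_1+s_2)<R$. For each value of $U$, cut the codewords at length $\lceil aN\rceil$, and set each codeword of transmitter $j$ to zero from the first letter that would take its energy above $s_jN$. Decode by simulating the original receiver. With the same noise, this fixed-length code is correct on the event $\{\hat W=W,\ \tau<aN,\ e_1<s_1,\ e_2<s_2\}$. By the strong converse, the probability of this event tends to zero. Hence $\bbP(\zeta=1,\alpha<a,\beta_1<s_1,\beta_2<s_2)=0$, and it follows that $\phi(\alpha,\beta_1+\beta_2)\ge R$ almost surely on $\{\zeta=1\}$.

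By concavity of $\rvC$,
\[
\phi(a,s)\le a\Big(C_3-\frac{P_3}{2(1+P_3)}\Big)+\frac{s}{2(1+P_3)},
\]
with equality only if $s=P_3a$. Both coefficients are positive. Taking expectations gives $(1-\eps)R\le\E\phi(\alpha,\beta_1+\beta_2)\le C_3$, which is the first claim.

Suppose that equality holds. Then $\E\beta_j=P_j$, $\bbP(\zeta=1)=1-\eps$, $\beta_1+\beta_2=P_3\alpha$ and $\alpha C_3=R\zeta$. So $\beta_1+\beta_2$ takes just two values. Each $\beta_j$ vanishes with positive probability and has positive mean, so it is not constant. In the setting of the second claim, $e_j$ is a function of $(U_j,W_j)$, so $\beta_1$ and $\beta_2$ are independent. But a sum of two independent nonconstant variables takes at least three values, a contradiction.
\end{IEEEproof}

\end{document}
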